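\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cU}{\mathcal U}\newcommand{\cO}{\mathcal O}
\newcommand{\MB}{M_{\rm B}}\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\diag}{diag}

\title{Extension to finite order and cohomological support loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent To which order must a twisted cohomology class on a quasi-compact K\"ahler manifold be deformed before all further obstructions vanish? We determine this order exactly, and we strengthen the linearity theorem for jump loci accordingly. We first recall the earlier results, then state ours and outline the proofs.

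\smallskip
Let $X$ be a connected compact K\"ahler manifold of dimension $n\geq1$, let $D=\sum D_i$ be a simple normal crossing divisor, and put $X_0:=X\setminus D$. Let $\MB$ be the group of rank one local systems on $X_0$. For $\alpha\in H^1(X_0,\CC)$ we write $e^\alpha\in\MB$ for the local system with connection $d+\alpha$. The jump loci are
\[\Sigma^p_k:=\{\tau\in\MB:\ \dim H^p(X_0,\tau)\geq k\},\qquad 0\leq p\leq 2n.\]
Following the work of Green--Lazarsfeld \cite{GL87,GL91} and Arapura \cite{Ara97}, Budur--Wang \cite{BW15,BW20} proved that they are finite unions of translates of subtori. Cao--Deng--Hacon--P\u aun gave a Hodge-theoretic proof, in the following form.

\begin{thm}[{\cite{BW20}, \cite[Thm.~0.5]{CDHP}}]\label{old}
If a germ of holomorphic disk $\gamma$ is contained in $\Sigma^p_k$, then so is its tangent line $z\mapsto\gamma(0)e^{z\gamma'(0)}$.
\end{thm}

Their principle is that extension to order one implies extension to all orders. For $D\neq0$ they establish it under a further hypothesis: the closed forms on the strata of a certain part of $D$ must also extend to order one \cite[Thm.~10.1]{CDHP}. In general order one is not enough. The $\CC^*$-bundle of degree one over an elliptic curve is a counterexample.

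\smallskip
We show that a finite jet of $\gamma$ suffices in Theorem \ref{old}, with no hypothesis on the strata. An \emph{arc} is a morphism $\gamma:\operatorname{Spec}\CC[[t]]\to\MB$. It defines a local system $L_\gamma$ of free $\CC[[t]]$-modules of rank one. We say that \emph{$\gamma$ lies in $\Sigma^p_k$ to order $m$} if $H^p(X_0,L_\gamma/t^{m+1})$ contains a free $\CC[t]/(t^{m+1})$-module of rank $k$. This depends only on the $m$-jet of $\gamma$. A disk contained in $\Sigma^p_k$ lies in it to every order.

For $\tau\in\MB$, let $r(\tau)$ be the largest number of components of $D$ that have a common point and around each of which $\tau$ has trivial monodromy. Our main result is the following.

\begin{thm}\label{main}
Let $\gamma$ be an arc with $\gamma(0)=\tau$ and $\gamma'(0)=\alpha$. Suppose that $\gamma$ lies in $\Sigma^p_k$ to order
\[m:=\min\{n,\ p+1,\ 2n+1-p,\ r(\tau)+1\}.\]
Then $\dim H^p(X_0,\tau e^{z\alpha})\geq k$ for every $z\in\CC$.
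\end{thm}

Thus the $n$-jet is always enough. The $2$-jet is enough if $D$ is smooth, and the $1$-jet if $\tau$ has nontrivial monodromy around every $D_i$.

There is a version for individual classes. A class in $H^p(X_0,\tau)$ \emph{extends to order $N$ in the direction $\alpha$} if it lifts to $H^p(X_0,L_\ell/t^{N+1})$, where $\ell(t)=\tau e^{t\alpha}$. In terms of smooth forms, this means that for a representative $u_0$ one can solve
\[\nabla u_{i}=-\alpha\wedge u_{i-1},\qquad 1\leq i\leq N.\]

\begin{thm}\label{classes}
Let $\tau\in\MB$ and $\alpha\in H^1(X_0,\CC)$. If a class in $H^p(X_0,\tau)$ extends in the direction $\alpha$ to order
\[N:=\min\{p+1,\ 2n-p,\ r(\tau)+1\},\]
then it extends to all orders, and even to a holomorphic family of classes.
\end{thm}

Neither bound can be lowered, for any value of the parameters.

\begin{thm}\label{sharp}
Let $n\geq1$ and $0\leq r\leq n$. Define $m$ and $N$ as above, with $r$ in place of $r(\tau)$. There are projective pairs $(X,D)$ of dimension $n$, with at most $r$ components of $D$ through any point, such that for $\tau$ trivial and suitable $\alpha$:
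\begin{enumerate}
\item for any given $p<2n$, some class of degree $p$ extends to order $N-1$ but not to order $N$;
\item for any given $p\leq 2n$ and suitable $k$, the line $e^{t\alpha}$ lies in $\Sigma^p_k$ to order $m-1$ but is not contained in it.
\end{enumerate}
\end{thm}

Our last result concerns contact of higher order. Let $\gamma$ be an arc with $\gamma(0)\in\Sigma^p_k$ that is not contained in $\Sigma^p_k$. Let $o(\gamma)$ be the least order to which $\gamma$ fails to lie in $\Sigma^p_k$. Let $c(\gamma)$ be the least $c$ such that $\gamma$ is not congruent modulo $t^{c+1}$ to an arc contained in $\Sigma^p_k$.

\begin{thm}\label{loj}
We have $c(\gamma)\leq o(\gamma)\leq w\,c(\gamma)$, where \[w:=\min\{p+2,\ 2n+1-p,\ r(\gamma(0))+1\}.\]
\end{thm}

Put $r=r(\gamma(0))$. If $p>n$ or $r\leq\min\{p,n-1\}$, then $w=m$, and this is optimal by Theorem \ref{sharp}. In the other cases $w\leq m+1$, and we do not know whether $w$ can be replaced by $m$.

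\smallskip
The closest earlier result is the bound $\min\{p+1,2n-p\}$ of Budur--Liu--Wang for the Jordan blocks of Alexander modules \cite[Thm.~1.8]{BLW}. It gives Theorem \ref{classes}, without the term $r(\tau)+1$, when $X_0$ is quasi-projective, $\alpha$ is integral and $\tau\in e^{\CC\alpha}$. See \cite{EGHMW} for classes coming from algebraic maps to $\CC^*$, and \cite{LMW} for singular varieties. These works concern one-parameter subgroups, whereas Theorem \ref{main} treats arbitrary jets at arbitrary characters. We also show that the bound of \cite{BLW} is optimal in its own setting (Proposition \ref{integral}).

\smallskip
The proof has three steps.
\begin{itemize}
\item Near \emph{every} character, unitary or not, the cohomology is computed by a weighted homogeneous complex. At the trivial character this is due to Morgan \cite{Mor78} and Dimca--Papadima \cite{DP}; related weight arguments and twisted models appear in \cite{BR,CDHP2}. The idea of reaching the other characters by adding a logarithmic form and scaling it goes back to \cite{Ara97}.
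\item Counting weights gives $p+2$ in place of $p+1$. For curved arcs the top weight can enter the matrices. We remove it by applying the K\"ahler identities to the cohomology of the strata (Lemma \ref{top}).
\item A rescaling reduces arbitrary directions to directions of weight one at a nearby character.
\end{itemize}

\section*{Notations and conventions}
\begin{itemize}
\item $\cO:=\CC[[t]]$ and $H:=H^1(X_0,\CC)$.
\item Let $s_i$ be the canonical section of $D_i$. If $\sum a_ic_1(D_i)=0$ with $a_i\in\CC$, the $\partial\dbar$-lemma gives a function $\varphi=\sum a_i\log|s_i|^2+(\text{smooth})$ which is pluriharmonic on $X_0$ and linear in $(a_i)$. The classes $y=[\partial\varphi]$ form a space $H^{1,1}$, and we write $\varphi=\varphi_y$. By the residue sequence,
\[H=H^1(X,\CC)\oplus H^{1,1}=H^{1,0}\oplus H^{0,1}\oplus H^{1,1}.\]
We write $v=(x,y)$ with $x\in H^1(X,\CC)$, $y\in H^{1,1}$, and $\delta_\lambda(x,y):=(\lambda x,\lambda^2y)$.
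\item $\cU\subset\MB$ is the subgroup of all $\tau_0e^\xi$ with $\tau_0$ of finite order and $\xi\in H^1(X,i\mathbb R)$.
\item $(\cC,d)$ is the cellular cochain complex of the universal local system, for a finite CW complex of dimension $\leq2n$ homotopy equivalent to $X_0$. It is a complex of free modules of finite rank on $\MB$.
\item $N_p(r):=\min\{p+1,2n-p,r+1\}$ and $w_p(r):=\min\{p+2,2n-p,r+1\}$.
\end{itemize}

\section{Families of local systems}

For a matrix $\Phi$ over $\cO$, let $e_1(\Phi)\leq e_2(\Phi)\leq\cdots$ be the exponents of its Smith normal form, with $e_j=\infty$ for $j>\rk\Phi$. They do not decrease when $\Phi$ is multiplied by matrices over $\cO$, or replaced by a submatrix.

The pull-back of $\cC$ by an arc $\gamma$ is a direct sum of shifts of $\cO$ and of complexes $t^e:\cO\to\cO$. Hence the largest rank of a free submodule of $H^p(X_0,L_\gamma/t^{m+1})$ is
\begin{equation}\label{free}
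\rk\cC^p-\#\{j:e_j(d^{p-1}(\gamma))\leq m\}-\#\{j:e_j(d^{p}(\gamma))\leq m\}.
\end{equation}
The same decomposition shows that the following are equivalent, for $e\geq1$:
\begin{itemize}
\item $e$ is an exponent of $d^p(\gamma)$;
\item $H^{p+1}(X_0,L_\gamma)$ has a summand $\cO/t^e$;
\item some class in $H^p(X_0,\gamma(0))$ lifts modulo $t^e$ but not modulo $t^{e+1}$.
\end{itemize}

A matrix $\Phi$ of polynomials on $H$ has \emph{amplitude $\leq w$} if there are integers $a_i\leq w$ and $b_k\geq0$ with $\Phi_{ik}(\delta_\lambda v)=\lambda^{a_i-b_k}\Phi_{ik}(v)$.

\begin{lemme}\label{scale}
If $\Phi$ has amplitude $\leq w$ and $\gamma=\delta_t\tilde\gamma$, where $\tilde\gamma$ is an arc in $H$, then $e_j(\Phi(\gamma))\leq e_j(\Phi(\tilde\gamma))+w$.
\end{lemme}
\begin{proof}
We have $\diag(t^{w-a_i})\,\Phi(\gamma)\diag(t^{b_k})=t^w\Phi(\tilde\gamma)$.
\end{proof}

\section{Technicalities I: twisted mixed Hodge complexes}

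By a \emph{mixed Hodge complex} we mean a bounded complex $(K,d)$ of $\CC$-vector spaces with an exhaustive increasing filtration $W$, $W_{-1}=0$, and two finite decreasing filtrations $F,\bar F$, subject to three conditions. The differential of $\gr^W_lK$ is strict for $F$ and for $\bar F$. These filtrations induce on
\[A^k_l:=H^k(\gr^W_lK)\]
a complex Hodge structure of weight $k+l$. Finally, $A:=\bigoplus A^k_l$ is finite dimensional.

Let $V=V^{1,0}\oplus V^{0,1}\oplus V^{1,1}$ be a finite dimensional vector space. Suppose given endomorphisms $v',v''$ of $K$ of degree one and $\varphi_v$ of degree zero, all linear in $v\in V$, such that:
\begin{enumerate}
\item[(a)] $(d+v')^2=0$;
\item[(b)] for $v\in V^{a,b}$, both $v'$ and $v''$ map $W_l$ to $W_{l+a+b-1}$, while $v'F^i\subset F^{i+a}$ and $v''\bar F^i\subset\bar F^{i+b}$;
\item[(c)] $\varphi_v$ vanishes for $v\in V^{1,0}\oplus V^{0,1}$, it maps $W_l$ to $W_{l+1}$, and $e^{\varphi_v}(d+v')=(d+v'')e^{\varphi_v}$ as formal series in $v$.
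\end{enumerate}
Let $d_1:A_l\to A_{l-1}$ be the differential of the weight spectral sequence. Let $v\in V^{a,b}$ act on $A$ by the map $A_l\to A_{l+a+b-1}$ induced by $v'$. Put $\mathsf D(v):=d_1+v$.

The next lemma is a variant of Morgan's splitting argument \cite{Mor78}. Its point is that the components of $v$ in $V^{1,0}\oplus V^{1,1}$ need not be small.

\begin{lemme}\label{split}
The operators $d_1$ and $v\in V^{a,b}$ have Hodge types $(0,0)$ and $(a,b)$, and $\mathsf D(v)^2=0$. Let $S$ be an Artin local $\CC$-algebra, and let $v\in V\otimes S$ have its $(0,1)$-component in $V^{0,1}\otimes\mathfrak m_S$. Then $(K\otimes S,d+v')$ and $(A\otimes S,\mathsf D(v))$ are homotopy equivalent, naturally in $(S,v)$.
\end{lemme}

\begin{proof}
Let $R$ be the ring of formal series on $V$, and let $v$ be the tautological point. Give the coordinates on $V^{a,b}$ the type $(-a,-b)$, hence the weight $-a-b$. Let $R'\subset R$ consist of the series of bounded degree in the coordinates on $V^{1,0}\oplus V^{1,1}$. Every $(S,v)$ as in the statement is a specialization of $R'$.

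Choose a grading $K=\bigoplus K_l$ which splits $W$ and is compatible with $F$. Give $K^k_l$ the weight $k+l$. Let $d_0$ be the part of $d$ that preserves $l$. By strictness, $(K,d_0)$ has a contraction onto $A$,
\[\iota:A\to K,\qquad\rho:K\to A,\qquad 1-\iota\rho=d_0h+hd_0,\]
with all three maps preserving $l$ and $F$. We apply the homological perturbation lemma to $\epsilon:=d-d_0+v'$. In the series $\sum(-h\epsilon)^s$ the coefficient of each monomial is a locally finite sum, because $d-d_0$ lowers $l$. It vanishes when the monomial has large degree on $V^{1,0}\oplus V^{1,1}$, because $F$ is finite. We obtain a differential and mutually inverse homotopy equivalences
\[\mathsf D'=\rho\epsilon(1+h\epsilon)^{-1}\iota,\qquad\iota'=(1+h\epsilon)^{-1}\iota,\qquad\rho'=\rho(1+\epsilon h)^{-1}.\]
They are defined over $R'$, as are the homotopies, and they preserve $F$. Now $\epsilon$ has weight $\leq0$ and $h$ has weight $-1$. So $\mathsf D',\iota',\rho'$ equal $\mathsf D(v),\iota,\rho$ up to terms of negative weight.

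The same construction with $\bar F$ and $v''$ gives $\mathsf D'',\iota'',\rho''$ over $R$. Since $\varphi_v$ has weight $\leq-1$, the chain map
\[g:=\rho''e^{\varphi_v}\iota':(A\otimes R,\mathsf D')\longrightarrow(A\otimes R,\mathsf D'')\]
is the identity up to terms of negative weight.

Endow $A\otimes R/\mathfrak m^s$ with its weight filtration and with the filtrations $F$ and $g^{-1}\bar F$. On the weight-graded pieces these induce the original filtrations, so we get a mixed Hodge structure. The map $\mathsf D'$ is a morphism, with associated graded $\mathsf D(v)$. This proves the first assertion. Multiplication by a coordinate on $V^{a,b}$ is a morphism of type $(-a,-b)$.

Deligne's splitting \cite[1.2.11]{Del71} is functorial and splits both the weight filtration and $F$. Letting $s\to\infty$, it therefore yields an $R$-linear isomorphism
\[\sigma:(A\otimes R,\mathsf D(v))\longrightarrow(A\otimes R,\mathsf D')\]
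such that $\sigma^{\pm1}$ preserve $F$. As $F$ is finite on $A$, the entries of $\sigma^{\pm1}$ belong to $R'$. We conclude by specializing to $S$.
\end{proof}

The second lemma is a cohomological form of the K\"ahler identities for Higgs fields \cite{Sim92}.

\begin{lemme}\label{kahler}
Let $E$ be a unitary local system on a compact K\"ahler manifold $Z$, and let $\theta$ be a holomorphic $1$-form. On $H^\bullet(Z,E)$, the cup products by $\theta$ and $\bar\theta$ have the same Laplacian $\square$. Hence $H^\bullet(Z,E)=\ker\square\oplus\operatorname{im}\square$ is a bigraded decomposition, the operators $\theta,\bar\theta$ vanish on $\ker\square$, and each of them makes $\operatorname{im}\square$ an exact complex.
\end{lemme}

\begin{proof}
On forms we have the pointwise identities $\theta^*=-i[\Lambda,\bar\theta]$ and $\bar\theta^*=i[\Lambda,\theta]$. Since $\Lambda$ commutes with the harmonic projection, they also hold for the induced operators on harmonic forms. These operators anticommute, so the Jacobi identity gives
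\[[\theta,\theta^*]=-i[\theta,[\Lambda,\bar\theta]]=i[\bar\theta,[\Lambda,\theta]]=[\bar\theta,\bar\theta^*].\]
The rest is finite dimensional Hodge theory.
\end{proof}

\section{Technicalities II: a finite model near every character}

\subsection{The Gysin complex}\label{gysin}
Fix $u=\tau_0e^\xi\in\cU$. Let $Y_0\to X_0$ be the cyclic cover defined by $\tau_0$, with group $G$. Extend it to a finite normal cover of $X$ and resolve equivariantly. We get a compact K\"ahler $G$-manifold $\pi:Y\to X$ with simple normal crossing boundary $\Delta=\pi^{-1}(D)$. The local system $\pi^*u$ extends to a unitary $G$-equivariant local system $E$ on $Y$.

Let $\mathcal E_Y(\log\Delta)$ be the sheaf of algebras generated by the smooth forms and by $\log|z_i|$, $dz_i/z_i$, $d\bar z_i/\bar z_i$, where the $z_i$ are local equations of the components of $\Delta$. The filtration $W$ counts the number of these generators, and $F,\bar F$ are defined by type. Burgos \cite{Bur94} proved that the inclusion of $(\Omega^\bullet_Y(\log\Delta),W,F)$ in this complex is a bifiltered quasi-isomorphism. By conjugation the same holds for $\bar F$. Together with the residue isomorphisms of \cite[\S3.1]{Del71}, this shows that
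\[K:=\Gamma(Y,\mathcal E_Y(\log\Delta)\otimes E)^G\]
is a mixed Hodge complex, with
\[A^k_l=H^{k-l}(\Delta^{(l)},E)^G(-l).\]
Here $\Delta^{(l)}$ is the disjoint union of the $l$-fold intersections of components of $\Delta$, and $G$ acts with the usual signs. In particular $A^k_l=0$ for $l>\min\{k,2n-k\}$.

For $v=(x,y)\in H$, with $x$ represented by a harmonic form, put
\[v':=\pi^*(x+\partial\varphi_y),\qquad v'':=\pi^*(x-\dbar\varphi_y),\qquad\varphi_v:=\pi^*\varphi_y.\]
Conditions (a), (b), (c) hold with $V=H$. The class $x$ acts on each $A_l$ by cup product, up to sign.

\begin{lemme}\label{compare}
Let $\omega\in H^{1,0}\oplus H^{1,1}$, and suppose that no residue of $\pi^*\omega$ is a positive integer. Then the complexes $(A,\mathsf D(v))$ and $\cC(ue^v)$ are holomorphically homotopy equivalent near $v=\omega$. Every $\tau\in\MB$ can be written as $ue^\omega$ with $u$ and $\omega$ of this kind.
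\end{lemme}

\begin{proof}
The form $\omega$ is holomorphic with logarithmic poles, and it raises $F$. So Burgos' inclusion, tensored with $E$, remains a quasi-isomorphism for $d+\omega'$. By \cite[II, 6.10]{Del70}, the hypothesis on the residues implies that the logarithmic de Rham complex computes the cohomology on $Y_0$. Hence $(K,d+\omega')$ maps quasi-isomorphically to the smooth de Rham complex of $ue^\omega$ on $X_0$.

By d\'evissage the same holds for $(K\otimes S,d+v')$, for every infinitesimal neighbourhood $\operatorname{Spec}S$ of $\omega$ in $H$. Apply Lemma \ref{split} and de Rham's theorem, and pass to the limit. The two complexes in the statement are then homotopy equivalent over the completed local ring at $\omega$. Homotopy classes of maps commute with completion, so there is a convergent chain map which agrees up to homotopy with this equivalence at the closed point. It is a homotopy equivalence, by Nakayama's lemma.

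For the last assertion, choose a $\Q$-subspace $Q'\subset\CC$ with $\CC=\Q\oplus Q'$. Then $\CC^*\simeq\Q/\Z\oplus Q'$. So $\tau=\tau_0e^\beta$, where $\tau_0$ has finite order and $\beta\in H$ has periods in $2\pi iQ'$. Put $\xi:=\beta^{0,1}-\overline{\beta^{0,1}}$, $u:=\tau_0e^\xi$ and $\omega:=\beta-\xi$. The residues of $\pi^*\omega$ are those of $\pi^*\beta$. They lie in $Q'$, so they are not positive integers.
\end{proof}

\subsection{The top weight}
Let $T:=A^{p+1}_{p+1}$. This is the part of $A^{p+1}$ of the largest possible weight, $2p+2$. It is of type $(p+1,p+1)$.

\begin{lemme}\label{top}
For every $(x,y)\in H$, the rank of $\mathsf D(x,y):A^p\to A^{p+1}/T$ is at least the rank of $\mathsf D(x,0):A^p\to A^{p+1}$.
\end{lemme}

\begin{proof}
Write $x=\eta+\bar\theta$ with $\eta,\theta$ holomorphic, and let
\[T_0:=\{z\in T:\ d_1z=\eta z=\bar\theta z=yz=0\}.\]
If $z\in T$ is in the image of $\mathsf D(x,y)$, then $\mathsf D(x,y)z=0$. The four terms of this equation have different Hodge types, so $z\in T_0$. We may therefore replace $T$ by $T_0$ in the statement.

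Apply Lemma \ref{kahler} to $\theta$ on each $\Delta^{(l)}$, with a $G$-invariant metric. The space $T$ is the lowest degree part of $A_{p+1}$, so it is killed by $\theta^*$ and $\bar\theta^*$. Thus $T_0\subset\ker\square$, and $\theta T_0=0$. The operators $d_1,\eta,\theta,\bar\theta,y$ all descend to $\tilde K:=A/T_0$.

Endow $\tilde K$ with the differential $d_1+\theta+\bar\theta$, with the filtration $W$ defined by $l$, and with the filtrations $F,\bar F$ defined by the Hodge types. On $\gr^W\tilde K$ the differential is $\theta+\bar\theta$. It vanishes on $(\ker\square)/T_0$. The summand $\operatorname{im}\square$ is filtered acyclic for $F$ and for $\bar F$. So $\tilde K$ is a mixed Hodge complex.

We apply Lemma \ref{split} to $\tilde K$, with $V^{1,0}$ spanned by $\eta-\theta$, with $V^{1,1}$ spanned by $y$, and with $V^{0,1}=0$, $v'=v''$, $\varphi_v=0$. For every $c\in\CC$, it shows that $(\tilde K,\mathsf D(x,cy))$ has the same cohomology as a bigraded space with a differential
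\[\partial_0+\partial_1+c\,\partial_2,\]
where $\partial_0,\partial_1,\partial_2$ have types $(0,0)$, $(1,0)$, $(1,1)$. Conjugate by the automorphism which multiplies the part of type $(a,b)$ by $c^b$. We see that the Betti numbers are independent of $c\neq0$. Hence so are the ranks of $\mathsf D(x,cy)$ on $\tilde K$, in each degree.

By semicontinuity, the rank at $c=1$ is at least the rank at $c=0$. Finally, $\mathsf D(x,0)$ does not raise $l$, so it maps $A^p$ into $\bigoplus_{l\leq p}A^{p+1}_l$. Its rank is unchanged by passing to the quotient by $T_0$.
\end{proof}

\subsection{The minimal model}
\begin{proposition}\label{model}
Let $u\in\cU$ and $r\geq r(u)$. The complex $(A\otimes\CC[H],\mathsf D)$ is homotopy equivalent to a bounded complex $(M_u,d)$ of free modules of finite rank such that:
\begin{enumerate}
\item $\delta_\lambda^*M_u\simeq M_u$ for all $\lambda\in\CC^*$, and $d^p$ has amplitude $\leq w_p(r)$;
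\item $d^p$ has a submatrix $d^\flat$ of amplitude $\leq N_p(r)$ with $\rk d^\flat(x,y)\geq\rk d^p(x,0)$ for all $(x,y)\in H$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complex $A\otimes\CC[H]$ is graded by the weights, and the coordinates have weights $-1$ and $-2$. Split off the constant part of the differential. This writes the complex as a graded direct sum of complexes $\CC[H]\xrightarrow{1}\CC[H]$ and of a complex $M_u$ with generators $H^\bullet(A,d_1)$.

Lemma \ref{split} at $v=0$ shows that the weight spectral sequence degenerates at $E_2$. So the generators of $M_u^k$ of weight $k+l$ form a basis of $\gr^W_lH^k(K)$.

We claim that this space is zero for $l>r$. Let $j:X_0\to X$ and $j':Y_0\to Y$ be the inclusions. At a point lying on exactly $s$ components of $D$, the stalk of $R^qj_*u$ is $H^q((S^1)^s,u)$. Hence $R^qj_*u=0$ for $q>r$. The map $\pi^{-1}Rj_*u\to Rj'_*E$ thus factors through the truncation in degrees $\leq r$. By \cite[3.1.8]{Del71}, the cohomology of this truncation maps into $W_r$. The claim follows.

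The columns of $d^p$ therefore have weights $\geq p$. Its rows have weights at most
\[p+1+\min\{p+1,2n-p-1,r\}=p+w_p(r).\]
This proves (1).

Let $d^\flat$ be obtained by deleting the rows of weight $2p+2$. The remaining rows have weights $\leq p+N_p(r)$. Graded automorphisms of $A^{p+1}\otimes\CC[H]$ preserve $T\otimes\CC[H]$. The trivial summands in degrees $p,p+1$ have weights $\leq2p$, so they contribute equally to the two ranks in Lemma \ref{top}. That lemma now gives (2).
\end{proof}

\subsection{Reduction to the characters in $\cU$}
We use the coordinates $v\mapsto\tau e^v$ at a point $\tau\in\MB$, and $v\mapsto v_0+v$ at a point $v_0\in H$. Then $\cC$ and $M_u$ define, at each point, a complex over the ring of formal series on $H$. We call a property of such complexes \emph{admissible} if:
\begin{itemize}
\item it depends only on the homotopy type;
\item it is invariant under the substitutions $\delta_\lambda$;
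\item for $\cC$ and for each $M_u$, the set of points where it holds is constructible.
\end{itemize}

\begin{lemme}\label{transfer}
Let $B\subset\MB$ be the set where an admissible property holds. Each irreducible component of $\overline B$ is the translate of a subtorus by an element of $\cU$. For every $\tau\in B$ there is $u\in B\cap\cU$ with $r(u)\leq r(\tau)$.
\end{lemme}

\begin{proof}
Let $Z$ be a component of $\overline B$, and choose a point of $Z$ lying on no other component. Write it as $ue^\omega$, as in Lemma \ref{compare}. Let $B_u\subset H$ be the set where the property holds for $M_u$. Near $\omega$, the map $v\mapsto ue^v$ identifies $B_u$ with $B$. It also identifies their Zariski closures, since these are their Euclidean closures. So some component $Z'$ of $\overline{B_u}$ has dimension $\dim Z$ and has a nonempty open subset mapping into $Z$. By analytic continuation $ue^{Z'}\subset Z$.

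We use the following form of the Ax--Lindemann theorem \cite[Prop.~1.4]{BW20}. If the exponential maps an irreducible algebraic subvariety of $\CC^b$ into an irreducible algebraic subvariety of $(\CC^*)^b$ of the same dimension, then the latter is a translate of a subtorus. So $Z$ is such a translate. By Proposition \ref{model}(1), $B_u$ is stable under the connected group of the $\delta_\lambda$, and hence so is $Z'$. Thus $0\in Z'$ and $u\in Z$.

Torsion points are dense in a torus, so $\cU\cap Z$ is Zariski dense in $Z$. The set $B$ contains a dense open subset of $Z$, and the condition $r(\cdot)\leq r(\tau)$ is Zariski open. Taking for $Z$ a component through $\tau$, we get the last assertion.
\end{proof}

Applied to the property $\dim H^p\geq k$, this lemma reproves the linearity theorem of \cite{BW20}.

\section{An extension theorem}

\begin{thm}\label{key}
Let $\gamma$ be an arc with $\gamma(0)=\tau$ and $\gamma'(0)=\alpha$, and let $\ell(t):=\tau e^{t\alpha}$. If $e_j(d^p(\ell))<\infty$, then $e_j(d^p(\gamma))\leq N_p(r(\tau))$.
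\end{thm}

\begin{proof}
We may assume that $0\leq p<2n$, since otherwise $d^p=0$. Fix $r$ and put $N:=N_p(r)$. Let $H'$ be $H^1(X,\CC)$ or $H$. Call a point \emph{bad} for a complex if there are an index $j$ and an arc $\gamma$ at this point, with tangent vector in $H'$ and tangent line $\ell$, such that
\[e_j(d^p(\ell))<\infty\qquad\text{and}\qquad e_j(d^p(\gamma))>N.\]

Being bad is an admissible property. Adding a contractible complex shifts $j$ equally in both conditions, and $\delta_\lambda$ preserves lines and $H'$. The first condition says that some Taylor coefficient of some $j\times j$ minor along $\ell$ is nonzero. It is Zariski open in the point and the tangent vector. The second is a constructible condition on the point and the $N$-jet. So the bad set is constructible, by Chevalley's theorem.

By Lemma \ref{transfer}, it suffices to show that a character $u\in\cU$ with $r(u)\leq r$ is not bad. By Lemma \ref{compare} we may work with $M_u$ at the origin. Write $\gamma(t)=(x(t),y(t))$, and assume that $e_j(d^p(\ell))<\infty$.

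\smallskip
\noindent$\bullet$ \emph{The case $H'=H^1(X,\CC)$.} Here $y(t)=O(t^2)$. So $\gamma=\delta_t\tilde\gamma$, where $\tilde\gamma=(x/t,y/t^2)$ is an arc with $\tilde\gamma(0)=(\alpha,\beta)$ for some $\beta$. By homogeneity, our assumption means that $\rk d^p(\alpha,0)\geq j$. Proposition \ref{model}(2) gives $\rk d^\flat(\alpha,\beta)\geq j$, that is, $e_j(d^\flat(\tilde\gamma))=0$. By Lemma \ref{scale},
\[e_j(d^p(\gamma))\leq e_j(d^\flat(\gamma))\leq N.\]
This proves the theorem for $\alpha\in H^1(X,\CC)$, at \emph{all} characters.

\smallskip
\noindent$\bullet$ \emph{The case $H'=H$.} Write $\alpha=(\alpha_1,\alpha_2)$. For a small constant $\varepsilon\neq0$, consider the arc
\[\tilde\gamma(s):=\delta_{\varepsilon/s}\gamma(s^2)=\big(\varepsilon s\alpha_1+O(s^3),\ \varepsilon^2\alpha_2+O(s^2)\big).\]
Its tangent line is $\tilde\ell(s)=(\varepsilon s\alpha_1,\varepsilon^2\alpha_2)=\delta_{\varepsilon/s}\ell(s^2)$, so $e_j(d^p(\tilde\ell))<\infty$. Its tangent vector belongs to $H^1(X,\CC)$. For $\varepsilon$ small, Lemma \ref{compare} identifies the germ of $M_u$ at $\tilde\gamma(0)$ with the germ of $\cC$ at $\tilde\tau:=ue^{\tilde\gamma(0)}$, and $r(\tilde\tau)\leq r$. The first case, applied at $\tilde\tau$, gives $e_j(d^p(\tilde\gamma))\leq N$.

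Now apply Lemma \ref{scale} in the variable $s$. The constant $\varepsilon$ does not affect the exponents, and we obtain
\[2\,e_j(d^p(\gamma))\leq N+w_p(r)\leq2N+1.\]
Since the exponent is an integer, it is at most $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classes}]
Take $\gamma=\ell$ in Theorem \ref{key}. All finite exponents of $d^p(\ell)$ are then at most $N$. Decompose $\cC(\ell)$ over the ring $\CC\{t\}$ of convergent series, as in Section 1. In the source of a summand $t^e:\CC\{t\}\to\CC\{t\}$ with $e\leq N$, the component of a cocycle modulo $t^{N+1}$ is divisible by $t$. Replacing these components by zero gives a holomorphic family of cocycles with the same value at $t=0$.
\end{proof}

\section{Jumping loci: the main result and its proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $r=r(\tau)$, we have $m=\max\{N_{p-1}(r),N_p(r)\}$. Let $\ell$ be the tangent line of $\gamma$. For $q=p-1$ and $q=p$, Theorem \ref{key} gives
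\[\#\{j:e_j(d^q(\gamma))\leq m\}\geq\rk d^q(\ell).\]
By \eqref{free} and the hypothesis,
\[k\leq\rk\cC^p-\rk d^{p-1}(\ell)-\rk d^p(\ell).\]
The right-hand side is the dimension of $H^p(X_0,\tau e^{z\alpha})$ for general $z$. The conclusion follows for all $z$, since $\Sigma^p_k$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loj}]
The inequality $c\leq o$ follows from the definitions. Put $\Sigma:=\Sigma^p_k$, $\Phi:=d^{p-1}\oplus d^p$ and $j:=\rk\cC^p-k+1$. Let $I_j$ be the ideal of $j\times j$ minors of $\Phi$. By \eqref{free}, and because the components $Z$ of $\Sigma$ are smooth,
\[o(\gamma)=e_j(\Phi(\gamma))=\ord\gamma^*I_j-\ord\gamma^*I_{j-1},\qquad c(\gamma)=\max_Z\ord\gamma^*I_Z.\]

Fix $r$, and let $\kappa$ be the supremum of $o/c$ over the arcs centered in the open set $\Omega:=\{r(\cdot)\leq r\}$. This supremum is attained. Indeed, discard the components of $\MB$ contained in $\Sigma$, and take a log resolution over $\Omega$ of the ideals $I_j$, $I_{j-1}$, $I_Z$ and $I_Z+I_{Z'}$. Locally on it, the $I_Z$ become totally ordered by inclusion. So $(o(\gamma),c(\gamma))$ is a nonnegative linear combination of finitely many pairs, namely those given by general arcs transversal to the components of the preimage of $\Sigma$.

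The jump locus of $M_u$ is stable under $\delta_\lambda$, so all its components pass through $0$. By Lemma \ref{compare} they are linear subspaces, and they are stable under $\delta_\lambda$. Hence the formulas for $o$ and $c$ also hold for $M_u$, and the existence of an arc with given values of $o$ and $c$ is an admissible property. By Lemma \ref{transfer}, $\kappa$ is attained by an arc $\gamma$ centered at some $u\in\cU\cap\Omega$.

We view $\gamma$ as an arc at the origin of $H$. After substituting $t^3$ for $t$, we can write $\gamma=\delta_t\tilde\gamma$ with $\tilde\gamma(0)=0$. The description of the components gives $c(\tilde\gamma)\leq c(\gamma)-1$. The matrix $\Phi$ of $M_u$ has amplitude at most $\max\{w_{p-1}(r),w_p(r)\}\leq w$. By Lemma \ref{scale},
\[\kappa\,c(\gamma)=o(\gamma)\leq o(\tilde\gamma)+w\leq\kappa\,(c(\gamma)-1)+w.\]
Thus $\kappa\leq w$.
\end{proof}

\section{Optimality of the bounds}

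In this section $\tau$ is trivial and $L:=L_\ell$, where $\ell(t)=e^{t\alpha}$. For each $N\geq1$ we construct two projective pairs of dimension $N$, with at most $N-1$ components of $D$ through any point. The integer $N$ is an exponent of $d^N(\ell)$ for the first pair, and of $d^{N-1}(\ell)$ for the second.

\subsection{Degree $N$}\label{ex1}
Let $C$ be an elliptic curve and $0\neq a\in H^1(C,\Z)$. Let $X$ be the blow-up of $C^N$ at the origin, and let $D$ be the strict transform of the $N$ coordinate hypersurfaces. Put $\alpha:=\sum\operatorname{pr}_i^*a$. Then $X_0$ is the disjoint union of the open set $P:=(C\setminus0)^N$ and of a divisor $\Theta\simeq(\CC^*)^{N-1}$, on which $L$ is trivial.

The cohomology of $C\setminus0$ with coefficients in $L_a:=e^{ta}$ is $\cO\oplus\cO/t$, placed in degree one. Since $H^2(C,L_a)=\cO/t$, the residue $H^1(C\setminus0,L_a)\to\cO$ has image $t\cO$. By the K\"unneth formula, $H^i(P,L)$ is zero for $i>N$ and torsion for $i<N$, and $H^N(P,L)=H^1(C\setminus0,L_a)^{\otimes N}$.

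The residue $H^N(P,L)\to H^{N-1}(\Theta,L)=\cO$ is given by evaluation on a small torus around the origin of $C^N$. So it is the product of the $N$ residues, and its image is $t^N\cO$. The Gysin sequence gives $H^{N+1}(X_0,L)\simeq\cO/t^N$, as required.

\subsection{Degree $N-1$}\label{ex2}
Let $C:=\CC/\Z[i]$, with coordinates $(s,z)$ on $C^2$. For $\lambda^4=1$ let $\Gamma_\lambda:=\{z=\lambda s\}$. Its class is a fixed multiple of $(dz-\lambda ds)\wedge(d\bar z-\bar\lambda d\bar s)$. Hence $\sum\bar\lambda[\Gamma_\lambda]$ is a nonzero multiple of $ds\wedge d\bar z$.

Let $S\to C^2$ be the blow-up of the points where two of these curves meet. The strict transforms $\Gamma'_\lambda$ are disjoint sections of $s:S\to C$. At a crossing point we have $2s=0$, so $\Gamma_\lambda$ passes through it if and only if $\Gamma_{-\lambda}$ does. The exceptional curves therefore cancel, and $\sum\bar\lambda[\Gamma'_\lambda]$ is still a nonzero multiple of $ds\wedge d\bar z$. Consequently $ds\wedge d\bar z$ is exact on $S\setminus\bigcup\Gamma'_\lambda$.

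Put $k:=N-1$. Take $k$ copies of $S\to C$, composed with translations of $C$ so that their sets of critical values are disjoint. Their fibre product $X\to C$ is smooth of dimension $N$. The preimages of the sections form a simple normal crossing divisor $D$, with at most $k$ components through a point.

Let $\alpha:=ds$ and $\beta_j:=d\bar z_j$. On $X_0$ we have $\alpha\wedge\beta_j=d\eta_j$ for some $1$-forms $\eta_j$. Expand
\[(\beta_1+\zeta\eta_1)\wedge\dots\wedge(\beta_k+\zeta\eta_k)=\sum_{i=0}^k\zeta^i\psi_i.\]
Then $d\psi_i=(k-i+1)\,\alpha\wedge\psi_{i-1}$. So the forms $u_i:=(-1)^i\frac{(k-i)!}{k!}\psi_i$ satisfy $du_i=-\alpha\wedge u_{i-1}$, and $u_0=\beta_1\wedge\dots\wedge\beta_k$ extends to order $N-1$.

A general fibre $F$ of $X_0\to C$ is a product of punctured elliptic curves, and $[u_0|_F]\neq0$. Choose a loop in $C$ that avoids the critical values and on which $\alpha$ has a nonzero period. Let $\mu$ be its monodromy on $H^k(F,\CC)$. A lift of $[u_0]$ to $H^k(X_0,L)$ would restrict to a nonzero element of $H^k(F,\CC)\otimes\cO$ fixed by $e^{bt}\mu$, for some $b\neq0$. This is impossible, since $\det(e^{bt}\mu-1)\neq0$. By Theorem \ref{classes}, $[u_0]$ does not extend to order $N$.

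\begin{proof}[Proof of Theorem \ref{sharp}]
Let $0\leq p<2n$ and $N:=N_p(r)$. Then $N\leq n$, $N-1\leq r$ and $N-1\leq p\leq2n-N$. Multiply the two pairs above by $\mathbb P^{n-N}$. This repeats the exponent $N$ in the degrees $N-1+2i$ and $N+2i$, for $0\leq i\leq n-N$. One of these degrees is $p$, which proves (1).

For (2), we have $m=N_q(r)$ with $q=p-1$ or $q=p$. By (1) there is an example where $m$ is an exponent of $d^q(\ell)$. Let $k-1$ be the general value of $\dim H^p$ along $\ell$. By \eqref{free}, $\ell$ lies in $\Sigma^p_k$ to order $m-1$.
\end{proof}

\subsection{Integral directions}
The class $\alpha$ of \S\ref{ex2} is not real. If we do not prescribe $r$, integral classes suffice.

\begin{proposition}\label{integral}
For $0\leq p<2n$ there are a smooth quasi-projective $n$-fold $X_0$ and $\alpha\in H^1(X_0,\Z)$ such that $\min\{p+1,2n-p\}$ is an exponent of $d^p(\ell)$. Equivalently, the $p$-th Alexander module has a Jordan block of this size for the eigenvalue $1$.
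\end{proposition}

\begin{proof}
By the previous proof, we only need an integral replacement for \S\ref{ex2}. For $N=1$ an elliptic curve will do, so let $k:=N-1\geq1$. Let $U=P\sqcup\Theta$ be the $k$-dimensional variety of \S\ref{ex1}.

In $U\times(\CC^*)^{k-1}$, blow up the graph of an isomorphism $\Theta\simeq(\CC^*)^{k-1}$, and remove the strict transform of $\Theta\times(\CC^*)^{k-1}$. The result is smooth over $U$, and over $\Theta$ it is a bundle of affine spaces. Let $U'$ be the $\CC^*$-bundle over it associated with the divisor $\Theta$, and let $\Theta'\subset U'$ be the preimage of $\Theta$. Then $[\Theta']=0$ and $U'\setminus\Theta'=P\times(\CC^*)^k$. A generator of $H^{k-1}(\Theta,\CC)$ pulls back to a nonzero class $\chi$ on $\Theta'$. This class extends to $U'$, because it comes from the factor $(\CC^*)^{k-1}$.

Modulo torsion, $H^k(U'\setminus\Theta',L)$ comes from $H^k(P,L)$. So the image of its residue map is $t^k\cO\chi$. The Gysin image of $\chi$ in $H^{k+1}(U',L)$ thus has annihilator $(t^k)$. Its reduction modulo $t$ is a cup product with $[\Theta']=0$, so it is divisible by $t$. Hence $H^{k+1}(U',L)$ contains an element with annihilator $(t^{k+1})$.

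Cut $U'$ by general hyperplanes down to dimension $k+1$. By the Lefschetz theorem for smooth quasi-projective varieties \cite{GM}, the restriction is injective on $H^{k+1}(\,\cdot\,,L)$. So $d^k(\ell)$ has a finite exponent $\geq k+1$, and this exponent equals $k+1$ by Theorem \ref{key}.
\end{proof}

\end{document}
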